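\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\surf}{\mathcal{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\arc}[2]{\langle #1,#2\rangle}

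\begin{document}
\title{Tilting objects and formal generators in Fukaya categories of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tilting objects in the partially wrapped Fukaya category of an orbifold surface with marked boundary. They are given by dissections into tagged arcs, and we present their endomorphism algebras by quivers with relations. A connected finite-dimensional graded algebra is derived equivalent to a graded skew-gentle algebra exactly when its underlying algebra is Morita equivalent to one of these. We also show that finite-dimensional graded gentle algebras are closed under derived equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the generators of the partially wrapped Fukaya category of a surface with boundary and with orbifold points of order two. We classify its tilting objects and, from them, the finite-dimensional graded algebras that have it as their perfect derived category. The outcome is an explicit description of the closure of the class of skew-gentle algebras under derived equivalence.

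For a smooth surface, dissections give formal generators whose endomorphism algebras are graded gentle \cite{HKK,OPS}. Ungraded gentle algebras are closed under derived equivalence \cite{SZ}, and their tilting complexes come from dissections \cite{APS}. The skew-gentle algebras of \cite{GP} have geometric models on orbifolds \cite{AB,LSV,Am,QZZ}. They are not closed under derived equivalence, as one already sees in Dynkin type $\mathbf D$ \cite{Ke}.

The Fukaya category of an orbifold surface was constructed by Amiot and Plamondon \cite{AP}, by Cho and Kim \cite{CK}, and by Barmeier, Schroll and Wang \cite{BSW}. The main theorem of \cite{AP}, Theorem~5.10, gives a criterion for a collection of non-crossing simple tagged arcs, with no loop at an orbifold point, to be rigid, and a sufficient condition for it to be tilting. A converse is considered there for a disc with one orbifold point. In \cite{BSW} the authors decide which of their dissections are formal. They conjecture that every graded algebra derived equivalent to a graded skew-gentle algebra comes from a formal dissection; see also \cite{BW}. These works start from a system of arcs. To our knowledge, it was not known for general orbifolds that an arbitrary tilting object or formal generator comes from one.

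We prove that the basic tilting objects are exactly the suitably graded \emph{dissections} $\Delta$ of Definition~\ref{def:dissection}, and also exactly the basic rigid objects with the expected number of summands (Theorem~\ref{thm:tilting}). This holds for every orbifold surface and every line field. The tagged dissections of \cite{AP} do not suffice, even for the disc (Section~\ref{sec:examples}). We then compute the endomorphism algebra $B(\Delta)$ by a quiver with relations (Theorem~\ref{thm:algebra}).

The graded case reduces to the ungraded one by a change of line field. Every finite-dimensional graded algebra with the given perfect derived category comes from a graded dissection of the same surface (Theorem~\ref{thm:formal}), with one exceptional disc which has to be replaced by an annulus. Consequently, a connected finite-dimensional graded algebra is derived equivalent to a graded skew-gentle algebra if and only if its underlying algebra is Morita equivalent to some $B(\Delta)$. In particular, this property does not depend on the grading (Corollary~\ref{cor:closure}).

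This proves the statement predicted in \cite{BSW} for finite-dimensional algebras, with dissections understood as in Definition~\ref{def:dissection}. We have not matched that definition term by term with the formal dissections of \cite{BSW}, and do not claim that the two lists coincide. Infinite-dimensional algebras are not treated.

Several ingredients come from elsewhere. We rely on the classification of strings and bands, and on the local sign computation of \cite[Proposition~4.6]{AP}. Our distinguished corners are the non-morphisms of \cite{CK}. Relations of the kind in Definition~\ref{def:algebra} arise from the composition sequences of \cite{CK} and the orbifold disc sequences of \cite{BSW}. The filtration in Section~\ref{sec:algebras} imitates the action filtration of Floer theory. Section~\ref{sec:formal} adapts to dg algebras the theory of gradable modules \cite{GG} and the transfer of gradings along derived equivalences \cite{Ro,KY}. For the use of maximal tori to make arrows homogeneous, compare \cite[Lemma~2.7]{Xi}.

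In Section~\ref{sec:cover} we describe objects and morphisms in the universal cover. Section~\ref{sec:tilting} classifies tilting objects, and Section~\ref{sec:algebras} computes their endomorphism algebras. Section~\ref{sec:formal} deals with formal generators. Section~\ref{sec:examples} contains examples.

\section{Curves and objects in the universal cover}\label{sec:cover}

\subsection{Orbifold surfaces and skew-gentle algebras}

The field $K$ is algebraically closed of characteristic different from $2$. Graded algebras are regarded as dg algebras with zero differential. A derived equivalence between them means a quasi-equivalence of their dg categories of perfect modules. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

Let $\surf$ be a compact connected oriented surface with a finite set $\bO$ of interior orbifold points of order two, a finite non-empty set $\bM\subset\partial\surf$ of marked points, and a line field $\eta$. This is the quotient orbifold of \cite{AP}, with the marked segments shrunk to points. We allow $\bO=\emptyset$. A \emph{boundary segment} is a component of $\partial\surf\setminus\bM$ which is an interval. With $\chi(\surf)$ the Euler characteristic of the underlying surface, we put
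\[
n=|\bM|+2|\bO|-\chi(\surf),
\]
and assume that $n>0$.

A \emph{reference dissection} consists of graded arcs with disjoint interiors: some arcs between marked points, and one arc from a marked point to each orbifold point. It is required to cut $\surf$ into discs with exactly one boundary segment and annuli around unmarked boundary components. It defines a finite-dimensional graded skew-gentle algebra $\Lambda$ as follows. The vertices are the arcs, and the ordinary arrows are the angles between consecutive arcs at marked points. An arc ending in $\bO$ is a special vertex, and carries a loop $\varepsilon$ of degree $0$ with $\varepsilon^2=1$. Two ordinary arrows that follow each other along one of the pieces compose to zero.

The algebra $\Lambda$ is basic with $n$ simple modules. Up to graded Morita equivalence, every connected finite-dimensional graded skew-gentle algebra arises in this way \cite{AB,LSV,BSW}. The category
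\[
\cD=\cD(\surf,\eta)=\per\Lambda
\]
is the Fukaya category of the orbifold. Up to quasi-equivalence it does not depend on the reference dissection \cite[Section~4.1 and Corollary~5.5]{AP}.

Write $\surf=(\bH\cup\Omega)/\Gamma$, where $\bH$ is the hyperbolic plane, $\Gamma$ is a Fuchsian group without parabolic elements, and $\Omega\subset\partial\bH$ is its domain of discontinuity. Let $\hat\bM\subset\Omega$ be the preimage of $\bM$. The points of $\bH$ over $\bO$ are the \emph{fixed points}, and $g_P$ denotes the half-turn about a fixed point $P$.

The reference dissection lifts to a tree $\bT$ with vertex set $\hat\bM$, and each fixed point $P$ is the midpoint of an edge $e_P$. The edges at a vertex are linearly ordered, counterclockwise. Let $\hat\Lambda$ be the graded category whose objects are the edges of $\bT$, with a basis morphism $e\to e'$ whenever $e<e'$ at a vertex. Composition is concatenation at a common vertex, and is zero otherwise. A dg $\Lambda$-module is the same thing as a $\Gamma$-equivariant dg $\hat\Lambda$-module.

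A \emph{ball} is a finite subtree $U$ such that each vertex of $U$ has either one or all of its edges in $U$. Killing the edges outside $U$ is a functor from $\hat\Lambda$ to the gentle category of a disc. We call it \emph{restriction to $U$}.

\subsection{Indecomposable objects}

By a \emph{geodesic} we mean a complete geodesic of $\bH$ which either joins two points of $\hat\bM$ (a \emph{finite} geodesic) or is the axis of an element of $\Gamma$ (an \emph{infinite} one). The stabiliser $\Gamma_x$ of a geodesic $x$ has order $1$ or $2$ in the first case, and is infinite cyclic or infinite dihedral in the second. Gradings on $x$ are required to be $\Gamma_x$-invariant, which is automatic unless $\Gamma_x\cong\bZ$.

A graded geodesic $x$ determines a reduced path in $\bT$, hence a string complex $C(x)$. It has one shifted copy of each edge of the path, and its differential consists of the basis morphisms between consecutive edges. The group $\Gamma_x$ acts on $C(x)$ by permutations. For a finite-dimensional representation $V$ of $\Gamma_x$ we put
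\[
X(x,V)=\Ind_{\Gamma_x}^{\Gamma}\big(C(x)\otimes V\big).
\]

\begin{proposition}\label{prop:indec}
Every indecomposable object of $\cD$ is homotopy equivalent to some $X(x,V)$ with $V$ indecomposable.
\end{proposition}

\begin{proof}
If $\Gamma$ is torsion-free, this is the classification by strings and bands \cite[Theorem~4.3]{HKK}, \cite{OPS}, recalled in \cite[Theorem~3.15]{AP}. That classification also says that these objects are indecomposable and determine the orbit of $(x,V)$.

Otherwise, let $\Gamma_0$ be a torsion-free subgroup of index two. An indecomposable object is a summand of the object induced from its restriction to $\Gamma_0$. Hence it is a summand of some $X(x,V)$ with $V$ indecomposable. By Clifford theory, the restriction of $X(x,V)$ is either indecomposable or a sum of two non-isomorphic indecomposables exchanged by $\Gamma/\Gamma_0$. So $X(x,V)$ is indecomposable.
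\end{proof}

Recall that the finite-dimensional representations of $\bZ$ form homogeneous tubes. Those of the infinite dihedral group form homogeneous tubes, whose objects are induced from the translation subgroup, together with two tubes of rank two. The simple objects of these two tubes are the four characters. Two characters have a non-zero $\Ext^1$ exactly when they differ on both generating involutions.

\subsection{Morphisms}

An angle between graded geodesics, oriented counterclockwise, has an integer \emph{index} \cite[Section~3.1]{AP}. Indices of adjacent angles add up, and a straight angle has index $1$. In particular, the two angles at a crossing have indices $p$ and $1-p$.

For distinct geodesics, write $x\rightsquigarrow y$ if they cross, or if they have a common endpoint at which $y$ follows $x$.

The complex $\hom(C(x),C(x))$ is the cellular cochain complex of an interval or a line, whose $0$-cells are the edges of the path. If $x$ is infinite, its finitely supported subcomplex thus has one-dimensional first cohomology $H^1_c(x)$, on which translations act trivially.

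\begin{lemma}\label{lem:disc}
Let $x,y,z$ be distinct graded geodesics.
\begin{enumerate}
\item The space $H^*\hom(C(x),C(y))$ is zero unless $x\rightsquigarrow y$. In that case it is one-dimensional, and its degree is the index of the angle from $x$ to $y$.
\item Let $x\rightsquigarrow y\rightsquigarrow z$. The composite is non-zero if and only if $x\rightsquigarrow z$ and the degrees add up. This happens in exactly two situations:
\begin{itemize}
\item the three geodesics meet in one point, with $y$ inside the angle from $x$ to $z$;
\item they bound a triangle, the angles from $x$ to $y$ and from $y$ to $z$ are interior angles of it, and $x$ crosses $z$.
\end{itemize}
\item If $x$ is infinite and crosses $y$, the composite $C(x)\to C(y)\to C(x)$ is non-zero in $H^1_c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct geodesics meet in a finite part of $\bT$, so for (1) and (2) we may restrict to a large ball. We are then in the Fukaya category of a disc, which is a derived category of type $\mathbf A$ \cite{HKK}. There the statements are the usual description of morphisms and compositions.

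For (3), suppose that the composite has a finitely supported primitive. This concerns a finite subtree only, which we may extend at will. Extend it so as to obtain finite geodesics $x_1,x_2$ that agree with $x$ on this subtree and cross each other. Number them so that the morphism from $x_1$ to $x_2$ has degree $1$. The primitive makes $C(x_1)\to C(y)\to C(x_2)$ null-homotopic, contradicting (2).
\end{proof}

For objects $X=X(x,V)$ and $Y=X(y,W)$ of $\cD$, Frobenius reciprocity gives
\begin{equation}\label{eq:hom}
\Hom^*(X,Y)=\bigoplus_{(x',y')}H^*\Big(\big(\hom(C(x'),C(y'))\otimes\Hom(V,W)\big)^{\Gamma_{x'}\cap\Gamma_{y'}}\Big).
\end{equation}
The sum is over the $\Gamma$-orbits of pairs of translates of $x$ and $y$, and compositions are computed in the cover. A pair with $x'=y'$ contributes $\Ext^*_{\Gamma_x}(V,W)$, shifted by the difference of the gradings. For $x'\neq y'$, the group $\Gamma_{x'}\cap\Gamma_{y'}$ is $\langle g_P\rangle$ if the two geodesics cross at a fixed point $P$, and is trivial otherwise.

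\subsection{Tagged arcs}

A \emph{graded tagged arc} is an object $X(x,\psi)$, where $\Gamma_x\not\cong\bZ$ and $\psi$ is a character. It is a one-sided twisted complex, hence perfect. Its underlying arc is $x/\Gamma_x$, with endpoints in $\bM\cup\bO$, and its tag at $P$ is $\psi(g_P)$. Loops at an orbifold point are allowed.

It is convenient to record tags as follows. Let $P'$ and $P''$ be the two orientations of $e_P$. If $\psi(g_P)=1$, \emph{attach} to each of them the ray of $x$ from $P$ towards which it points. If $\psi(g_P)=-1$, attach the opposite ray. Let $\bV$ consist of $\hat\bM$ and of all the $P'$ and $P''$.

A tagged arc is then a $\Gamma$-orbit of geodesic segments $[u,v]$, with $u,v\in\bV$ and no fixed point in the interior. We denote the object by $\arc uv$; it is defined up to shift. For $m\in\hat\bM$ we also put
\[
\arc mm=0,\qquad \arc m{g_Pm}=\arc m{P'}\oplus\arc m{P''}.
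\]
Thus, for distinct $m,m'\in\hat\bM$, the object $\arc m{m'}$ is always induced from the trivial subgroup.

\begin{lemma}\label{lem:tags}
Let $X=X(x,\psi)$ and $Y=X(y,\psi')$ be tagged arcs, where $x\ne y$ both pass through $P$. The pair $(x,y)$ contributes to $\Hom^*(X,Y)$ if and only if the ray of $y$ attached to $P'$ follows that of $x$ counterclockwise by an angle less than $\pi$.
\end{lemma}

\begin{proof}
Suppose that, on one side of $e_P$, the end of $x$ precedes the end of $y$. By symmetry the same holds on the other side. The morphism $C(x)\to C(y)$ is then the graph map, which is the identity on the common edges. So it is fixed by $g_P$.

By \cite[Proposition~4.6]{AP}, applied to a large ball centred at $P$, exactly one of the pairs $(x,y)$ and $(y,x)$ contributes for each choice of tags. Hence $(x,y)$ contributes when the tags at $P$ agree, and $(y,x)$ contributes when they differ. This is the assertion for both pairs.
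\end{proof}

\begin{lemma}\label{lem:triangle}
Let $m\in\hat\bM$ and let $\arc uv$ be a tagged arc. Then $\arc mv$ lies in the thick subcategory generated by $\arc mu$ and $\arc uv$.
\end{lemma}

\begin{proof}
We may assume that $m\neq u,v$. We show that the three objects form an exact triangle, up to shifts. If $u,v\in\hat\bM$, the triangle is induced from a disc.

Let $\{u,v\}=\{m',P'\}$. If $m'=g_Pm$, then $\arc{m'}{P'}=\arc m{P''}$ and the triangle is split. Otherwise Lemma~\ref{lem:tags} gives a morphism between $\arc m{P'}$ and $\arc{m'}{P'}$. In a disc, its cone is the sum of the geodesic from $m$ to $m'$ and its image under $g_P$. The equivariant cone is therefore $\arc m{m'}$.

Finally let $\{u,v\}=\{P',Q'\}$, and let $x$ be the geodesic through $P$ and $Q$. We work equivariantly for $\Gamma_x=\langle g_P,g_Q\rangle$ and induce to $\Gamma$ at the end. Say that the morphism at $m$ goes from $\arc m{P'}$ to $\arc m{Q'}$, and let $Z$ be its cone.

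In the cover, $Z$ is the twisted complex of an infinite zigzag with vertex set $\Gamma_xm$. Its restriction to a ball $U$ involves only a finite piece of the zigzag. In a disc, a finite piece is isomorphic to the geodesic joining its two ends, and this geodesic agrees with $x$ on $U$ when the piece is long. Restriction preserves minimal complexes. So the minimal model of $Z$ has the same terms as $C(x)$, with non-zero maps between consecutive terms. The automorphisms of $C(x)$ are scalars, so $Z\cong X(x,\psi)$ for a character $\psi$.

The maps $\arc m{Q'}\to Z\to\arc m{P'}[1]$ are non-zero. By \eqref{eq:hom} they are located at $Q$ and at $P$ respectively. Lemma~\ref{lem:tags}, applied to these two angles of the triangle with vertices $m,P,Q$, shows that $Z=\arc{P'}{Q'}$.
\end{proof}

\section{Tilting objects and dissections}\label{sec:tilting}

An object $T$ is \emph{rigid} if $\Hom(T,T[i])=0$ for all $i\ne0$. It is \emph{tilting} if it also generates $\cD$ as a thick subcategory. We write $|T|$ for the number of indecomposable summands of a basic object $T$.

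\subsection{Rigid objects}

\begin{proposition}\label{prop:rigid}
A basic object is rigid if and only if it is a sum of graded tagged arcs satisfying the following conditions.
\begin{enumerate}
\item[(R1)] The translates of their geodesics cross only at fixed points.
\item[(R2)] The morphisms between them at marked points and at fixed points have degree $0$.
\item[(R3)] Two summands with the same underlying arc have opposite tags at exactly one endpoint.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{eq:hom}. A summand $X(x,V)$ of a rigid object has $\Ext^1_{\Gamma_x}(V,V)=0$, so it is a tagged arc. A crossing away from the fixed points gives morphisms of degrees $p$ and $1-p$, which forces (R1). Condition (R2) is clearly necessary.

Two summands on the same arc with the same tags are non-trivial shifts of each other. If their tags differ at both endpoints, there are morphisms in both directions whose degrees add up to $2$. This gives (R3). Conversely, the three conditions account for every term of \eqref{eq:hom}.
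\end{proof}

\subsection{Decorated graphs}

Let $\Delta$ be a finite set of geodesic arcs of $\surf$ with disjoint interiors, viewed as a graph with vertex set $\bM\cup\bO$. A \emph{corner} is a sector between consecutive half-edges, oriented counterclockwise. The sectors adjacent to $\partial\surf$ are not corners. The only corner at a univalent orbifold point is called a \emph{tip}; it lifts to a straight angle.

The \emph{faces} are the components of the complement of the graph. A face is \emph{closed} if it is a disc with no boundary segment. We walk around a face by leaving each corner along the half-edge at which that corner ends.

If the edges are graded, the indices of the corners at a non-isolated orbifold point add up to $1$. For a face $f$ bounded only by edges of $\Delta$, the Poincar\'e--Hopf formula reads
\begin{equation}\label{eq:index}
\sum_{c\text{ corner of }f}(1-\ind c)=2\chi(f).
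\end{equation}

\begin{definition}\label{def:decoration}
A \emph{decoration} of $\Delta$ selects a \emph{distinguished corner} at each non-isolated orbifold point, and declares each orbifold point \emph{plain}, \emph{special} or \emph{split}, subject to the following rules.
\begin{itemize}
\item A special point is univalent, and no edge joins two special points. The edge at a special point is called \emph{special}.
\item A split point has valency at least two. The edge at which its distinguished corner ends is called \emph{split}. The other endpoint of this edge is univalent, and is marked or plain.
\end{itemize}
The line field $\eta$ is \emph{compatible} with $\Delta$ if the edges can be graded so that the distinguished corners have index $1$ and all other corners have index $0$.
\end{definition}

Given a decoration, tag the edges so that the two sides of each lifted undistinguished corner are attached to the same element of $\bV$. There are two ways of doing so at each non-isolated orbifold point. The two sides of a distinguished corner are then attached to different elements. On each special or split edge, add a second arc with the opposite tag at the special or split point. We denote by $X_\Delta$ the sum of all these tagged arcs, for any choice of such tags and of gradings.

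\begin{lemma}\label{lem:decorated}
Every basic rigid object is of the form $X_\Delta$ for a decorated graph $\Delta$ with which $\eta$ is compatible. Conversely, if $\eta$ is compatible with $\Delta$, then $X_\Delta$ is rigid for suitable gradings.
\end{lemma}

\begin{proof}
Let $T$ be basic and rigid. By (R1) its arcs form a graph $\Delta$. By (R3) each edge carries at most two summands. Suppose that an edge carries $X$ and $X'$, with opposite tags at $P$, and let $v$ be its other endpoint.

If $v$ is not univalent, another half-edge at $v$ has morphisms to both $X$ and $X'$, or from both. By (R2), $X$ and $X'$ then have the same grading. If $P$ is not univalent, another half-edge $h$ at $P$ gives morphisms $X\to h\to X'$ by Lemma~\ref{lem:tags}, after exchanging the names if necessary. The gradings then differ by one. So at least one of $v$ and $P$ is univalent.

Call $P$ special if it is univalent, and split otherwise. In the split case we have $X\to h\to X'$ for every other half-edge $h$ at $P$, since $X'\to h\to X$ would force the opposite shift. In particular, no second edge has two opposite tags at $P$. All remaining orbifold points are declared plain.

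Use the summand $X$ to grade and tag each edge that carries two summands. Corners at marked points have index $0$, and tips have index $1$. Any other corner at an orbifold point has index $0$ if its sides are attached to the same element of $\bV$, and index $1$ otherwise, by (R2) and Lemma~\ref{lem:tags}. The indices at the point add up to $1$, so exactly one corner there has index $1$. We distinguish it. At a split point it is the corner ending at $X$. Thus $T=X_\Delta$.

Conversely, grade the edges as in Definition~\ref{def:decoration}. Give the second arc on a special edge the same grading as the first, and shift the second arc on a split edge by one. Then (R1)--(R3) hold.
\end{proof}

\subsection{Dissections}

\begin{definition}\label{def:dissection}
A \emph{dissection} is a decorated graph without isolated orbifold points which satisfies the following conditions.
\begin{enumerate}
\item[(D1)] A face that is not closed is either a disc with exactly one boundary segment, or an annulus between the graph and an unmarked boundary component, with no boundary segment.
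\item[(D2)] A closed face has exactly two undistinguished corners, and exactly one distinguished corner at a plain point.
\item[(D3)] The distinguished corner of every plain point lies in a closed face.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:count}
Let $T=X_\Delta$ be rigid. Then $|T|\le n$, with equality if and only if $\Delta$ is a dissection.
\end{proposition}

\begin{proof}
Let $e$ be the number of edges, $p$ the number of plain points, and $\sigma(f)$ the number of boundary segments of a face $f$. We have $|T|=e+|\bO|-p$, as well as $\chi(\surf)=|\bO|-e+\sum_f\chi(f)$ and $\sum_f\sigma(f)=|\bM|$. Hence
\begin{equation}\label{eq:count}
n-|T|=p+\sum_f\big(\sigma(f)-\chi(f)\big).
\end{equation}
A closed face contributes $-1$ to the sum. Every other face contributes a non-negative number, which is zero only for a disc with $\sigma=1$ or an annulus with $\sigma=0$.

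Let $f$ be a disc or an annulus with $\sigma(f)=0$, not adjacent to an unmarked boundary component. We claim that $f$ surrounds an isolated orbifold point or contains the distinguished corner of a plain point. Suppose not. The distinguished corner of a split point is followed, along its face, by a univalent marked point or a plain tip. So all distinguished corners of $f$ are special tips.

If $f$ is an annulus, \eqref{eq:index} shows that all its corners are distinguished. Then some edge joins two special points, which is excluded. If $f$ is a disc, \eqref{eq:index} shows that it has exactly two undistinguished corners. It then lifts to a geodesic bigon in $\bH$, which is impossible. This proves the claim.

Isolated points are plain, so $p$ is at least the number of faces covered by the claim. These include all closed faces, so \eqref{eq:count} is non-negative. It vanishes exactly when (D1) holds and the distinguished corners give a bijection between plain points and closed faces. The remaining part of (D2) is \eqref{eq:index}.
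\end{proof}

\begin{proposition}\label{prop:generation}
If $\Delta$ is a dissection, then $X_\Delta$ generates $\cD$, whatever the line field and the gradings.
\end{proposition}

\begin{proof}
Consider the graph on $\bV$ whose edges are the lifts of the summands of $X_\Delta$. We claim that it is connected. By (D1), the preimage of $\Delta$ in $\bH\cup\Omega$ is connected. So it is enough to join $P'$ to $P''$ for each fixed point $P$.

If $P$ is special or split, the two arcs on the corresponding edge do this. If $P$ is plain, walk around a lift of the closed face containing its distinguished corner. The two sides of that corner are attached to $P'$ and $P''$. By (D2), every other corner of the face is undistinguished or lies at a special or split point. In either case its two sides are joined in our graph. This proves the claim.

Fix $m\in\hat\bM$. By Lemma~\ref{lem:triangle} and induction along paths starting at $m$, every $\arc mv$ lies in the thick subcategory generated by $X_\Delta$. Taking for $[m,v]$ the edges of $\bT$, we obtain all summands of $\Lambda$.
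\end{proof}

\begin{lemma}\label{lem:linefield}
Every dissection is compatible with some line field.
\end{lemma}

\begin{proof}
Start with any line field and any gradings. Form a cell complex with a $0$-cell for each edge of $\Delta$, a $1$-cell for each corner, and a $2$-cell for each orbifold point and each closed face. By (D1) it is homotopy equivalent to the surface underlying $\surf$. The required indices and the actual ones have the same sum on each $2$-cell, by (D2) and \eqref{eq:index}. So their difference is a cocycle. Twisting the line field by its class in $H^1(\surf,\bZ)$ and shifting the gradings produces the required indices.
\end{proof}

\begin{theorem}\label{thm:tilting}
For a basic object $T$ of $\cD(\surf,\eta)$, the following are equivalent.
\begin{enumerate}
\item $T$ is tilting.
\item $T$ is rigid and $|T|=n$.
\item $T\cong X_\Delta$ for a dissection $\Delta$, with gradings satisfying \textup{(R2)}.
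\end{enumerate}
A dissection admits such gradings if and only if $\eta$ is compatible with it.
\end{theorem}

\begin{proof}
If $T$ is tilting, its summands form a basis of $K_0(\cD)$ \cite[Theorem~2.27]{AI}. The functor $-\otimes^{\mathbf L}_\Lambda\Lambda/\rad\Lambda$ maps $K_0(\cD)$ onto $\bZ^n$, so $|T|\ge n$. Together with Lemma~\ref{lem:decorated} and Proposition~\ref{prop:count}, this gives (1)$\Rightarrow$(2)$\Rightarrow$(3). Propositions~\ref{prop:rigid} and~\ref{prop:generation} give (3)$\Rightarrow$(1). The last statement follows from Lemma~\ref{lem:decorated} and its proof.
\end{proof}

\section{The algebra of a dissection}\label{sec:algebras}

\subsection{Quiver and relations}

Let $\Delta$ be a dissection. A closed face lifts to a convex polygon of $\bH$, in which tips become straight angles. An edge ending in a tip, traversed back and forth, thus forms a single side. The distinguished corner of a split point is followed in the face by a plain tip. So (D2) leaves two possibilities, and both are triangles.
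\begin{enumerate}
\item[(A)] The plain point $P$ of the face is not univalent. The angles are the distinguished corner at $P$, followed by two undistinguished corners $\alpha,\beta$.
\item[(B)] The plain point is the tip of the split edge of a split point $P$. The angles are the first corner $\alpha$ at $P$, a corner $\beta$, and the distinguished corner $\gamma$ at $P$, in this order.
\end{enumerate}
In both cases the three sides lie on different edges, since a corner between two traversals of the same edge is a tip.

The quiver $Q_\Delta$ has one vertex for each edge, except that the split edge of a split point $P$ gives two vertices $a_P$ and $b_P$. A special edge carries a loop $\varepsilon$. Each undistinguished corner gives an arrow, and so does the distinguished corner of each split point. At a split point $P$, the first arrow starts at $a_P$ and the distinguished one ends at $b_P$.

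For a vertex $v$ of $\Delta$ that is not special, let $q_v$ be the path through all the arrows at $v$ in order. We insert $\varepsilon$ at every special edge at $v$, including the first and the last edge if these are special. Two composable arrows are \emph{consecutive} if their corners follow each other along a face, special tips being skipped. Paths are composed from right to left.

\begin{definition}\label{def:algebra}
The algebra $B(\Delta)$ is the quotient of $KQ_\Delta$ by the following relations.
\begin{enumerate}
\item $\varepsilon^2=1$ at each special edge.
\item $\beta\alpha=0$ for consecutive arrows $\alpha,\beta$ in a face that is not closed.
\item $\beta\alpha=q_P$ for each face of type (A).
\item $\beta\alpha=r\alpha$ and $\gamma\beta=-\gamma r$ for each face of type (B), where $q_P=\gamma r\alpha$.
\item $q_P=0$ for each split point $P$.
\item All paths with at least $N$ arrows other than the $\varepsilon$ vanish, where $N$ is sufficiently large.
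\end{enumerate}
\end{definition}

The proof below shows that $B(\Delta)$ does not depend on $N$. If all orbifold points are special, $B(\Delta)$ is skew-gentle.

\begin{theorem}\label{thm:algebra}
If $X_\Delta$ is tilting, then $\End(X_\Delta)\cong B(\Delta)$.
\end{theorem}

\subsection{Computation of the endomorphism algebra}

Large triangles in $\bH$ contribute to the products in $\End(X_\Delta)$. We control them with the next lemma.

\begin{lemma}\label{lem:flow}
Assign an element of an abelian group to each closed face. There is a function on the corners whose sum around each orbifold point is zero, and whose sum over each closed face is the assigned element.
\end{lemma}

\begin{proof}
Consider the bipartite graph whose nodes are the vertices and faces of $\Delta$, and whose edges are the corners. Each component contains a marked point or a face that is not closed. Otherwise its faces would form a closed surface inside $\surf$. In each component, choose a spanning tree rooted at such a node, and solve the equations starting from the leaves.
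\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Put $E=\End(X_\Delta)$. The case where $\Delta$ is a single special edge is trivial. In all other cases the two summands on a special edge have the same grading.

\emph{Step 1: a filtration.}
By \eqref{eq:hom}, $E$ is the direct sum of two parts. The first comes from pairs of equal geodesics and is isomorphic to $K^n$. The second, $J$, comes from pairs of distinct geodesics meeting at a vertex. A composite $x\to y\to x$ has degree $1$ when both copies of $x$ have the same grading, and there are no morphisms between $a_P$ and $b_P$. So $J$ is an ideal. Since $X_\Delta$ has $n$ non-isomorphic summands, $J$ is the radical.

Apply Lemma~\ref{lem:flow} to the group $\bZ$, assigning $-1$ to each closed face. The \emph{action} of a morphism at a vertex is the sum of the resulting function over the corners that it sweeps. The first part of $E$ is given action $0$.

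Consider a non-zero composite as in Lemma~\ref{lem:disc}(2). If the three geodesics meet in one point, the actions add up. Otherwise they bound a triangle, which is a union of $k\geq1$ lifts of closed faces. Sum the function over all corners of these faces. Vertices in the interior of the triangle or of its sides are fixed points, and contribute zero. The third angle of the triangle and the angle of the composite together form a straight angle, so their actions are opposite. Therefore the action of the composite exceeds the sum of the two actions by exactly $k$.

\emph{Step 2: generators.}
The two summands on a special edge with special point $Q$ form an object $X(x,V)$ with $\dim V=2$. Let $\varepsilon$ be the action of $g_Q$ on $V$. Choose $\xi\in V$ and $\varphi\in V^*$ with $\varphi(\xi)=0$ and $\varphi(\varepsilon\xi)=1$. Send each arrow to the morphism given by its corner, tensored with $\xi$ if it ends at a special edge and with $\varphi$ if it starts at one.

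Call \emph{permitted} the trivial paths and the subpaths of the $q_v$, except for $q_P$ itself when $P$ is split. By Step~1, a permitted path is sent to a non-zero morphism at the angle that it sweeps, plus terms of larger action. Now $\xi,\varepsilon\xi$ is a basis of $V$, and $\varphi,\varphi\varepsilon$ is a basis of $V^*$. Hence, by \eqref{eq:hom} and Lemma~\ref{lem:tags}, the permitted paths form a basis of $E$. Relations (1) and (5) hold, and so does (6) because $J$ is nilpotent.

\emph{Step 3: leading terms.}
Let $\alpha,\beta$ be consecutive arrows in a face $f$. Geodesics meeting in one point do not contribute to $\beta\alpha$. Indeed, either the two arrows sit at different ends of the middle arc, or that arc is special and $\varphi(\xi)=0$. Any triangle contributing to $\beta\alpha$ has $\alpha$ as an interior angle, so it contains a lift of $f$. If $f$ is not closed there is no such triangle, which proves (2).

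If $f$ is closed, the term of least action comes from the lifts of $f$ itself. For a given output there are two of them. They are exchanged by $g_P$ and contribute equally. The two ends of a special side are exchanged by $g_Q$, which acts on $V$ as $\varepsilon$. This gives the factor $\varphi(\varepsilon\xi)=1$ if the middle side is special, and the factor $\varepsilon$ at an end of the output if an outer side is special. Modulo terms of larger action, we therefore have
\begin{equation}\label{eq:leading}
\beta\alpha\equiv\lambda q_P\ \text{ in type (A)},\qquad
\beta\alpha\equiv\lambda r\alpha,\quad \gamma\beta\equiv\lambda'\gamma r\ \text{ in type (B)},
\end{equation}
with non-zero constants depending on $f$.

We claim that $\lambda'=-\lambda$. Let $y$ be the geodesic of the split edge, through $P$ and the plain point $Q$, and let $h=g_Qg_P$. Let $c$ and $c'$ be the geodesics through $P$ at which $\alpha$ ends and $\gamma$ starts. A lift of $f$ has its sides on $y$, $c$ and $hc'$. In the cover we have morphisms
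\[
\alpha_0\colon y\to c,\qquad r_0\colon c\to c',\qquad \gamma_0\colon c'\to y,\qquad \beta_0\colon c\to hc'.
\]
By Lemma~\ref{lem:disc}(2), $\beta_0\alpha_0=\mu\,h(r_0\alpha_0)$ and $h(\gamma_0)\beta_0=\mu'\gamma_0r_0$ for non-zero $\mu,\mu'$. Computing $h(\gamma_0)\beta_0\alpha_0$ in two ways gives
\[
\mu\,h(\gamma_0r_0\alpha_0)=\mu'\,\gamma_0r_0\alpha_0\quad\text{in }H^1_c(y).
\]
The translation $h$ acts trivially on this space, and $\gamma_0r_0\alpha_0\neq0$ by Lemma~\ref{lem:disc}(3). So $\mu=\mu'$.

Let $\psi_a$ and $\psi_b$ be the characters of $a_P$ and $b_P$. Passing to equivariant morphisms gives $\lambda=2\psi_a(h)\mu$ and $\lambda'=2\psi_b(h)\mu'$. The two characters agree on $g_Q$ and differ on $g_P$, which proves the claim.

\emph{Step 4: removing the higher terms.}
Expand the errors in \eqref{eq:leading} in permitted paths. The \emph{excess} of a term is its action minus that of the left-hand side. The displayed right-hand sides have excess $1$, and the errors have excess at least $2$. Let $d$ be the least excess occurring in any error.

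In type (A), each of the two outer sides of the face has only two half-edges. So a permitted path parallel to $q_P$, but different from it, has the form $s\alpha$ or $\beta s$. An error term $\nu s\alpha$ of excess $d$ is removed by replacing $\beta$ with $\beta-\nu s$. An error term $\nu\beta s$ is removed by replacing $\alpha$ with $\alpha-\nu s$. In type (B), the error paths in the first relation have the form $\beta s$, and are removed by changing $\alpha$. Those in the second have the form $s\beta$, and are removed by changing $\gamma$.

Such a replacement changes one arrow by an element of $J$ whose action is larger by $d$. That arrow occurs in no other left-hand side, since a corner belongs to only one face. In particular (2) is preserved. The right-hand sides and the other error terms change only by terms of excess at least $d+1$. We can thus remove all errors of excess $d$ and repeat. The process stops because the actions in $E$ are bounded.

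\emph{Step 5: conclusion.}
Apply Lemma~\ref{lem:flow} to the group $K^*$, assigning $\lambda^{-1}$ to each closed face, and rescale each arrow by the value at its corner. In both types this multiplies $\lambda$ by the product of the values over the face. So (3) and (4) now hold, and we have a surjection $B(\Delta)\to E$.

A path that is not permitted contains $\varepsilon^2$, a pair of consecutive arrows, or $q_P$ for a split point $P$. The relations cancel the $\varepsilon^2$, and rewrite the other paths as zero or as paths of larger action. By (6) this rewriting terminates. So the permitted paths span $B(\Delta)$, and the surjection is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:ungraded}
Let $B$ be an ungraded finite-dimensional algebra. Then $\per B$ is triangle equivalent to $\cD(\surf,\eta)$ if and only if $B$ is Morita equivalent to $B(\Delta)$ for a dissection $\Delta$ of $\surf$ with which $\eta$ is compatible.
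\end{corollary}

\begin{proof}
An equivalence sends $B$ to a tilting object. Conversely, a tilting object induces a derived equivalence with its endomorphism algebra. Apply Theorems~\ref{thm:tilting} and~\ref{thm:algebra}.
\end{proof}

\section{Formal generators and graded algebras}\label{sec:formal}

Call $\surf$ \emph{exceptional} if it is a disc with one marked point and two orbifold points. This is the case where the quiver of $\Lambda$ has a single ordinary arrow, joining two special vertices. Then $\Lambda$ is also the path algebra of a square with alternating orientation. It is therefore gentle, and $\cD$ is the Fukaya category of an annulus as well.

\subsection{Weights}

A \emph{weight grading} on a dg algebra is a second $\bZ$-grading which the differential preserves. If the cohomology lies in the bidegrees $(j,j)$, the dg algebra is formal, by truncation; see \cite{Sch}.

Assign weights $w(a)$ to the ordinary arrows of $\Lambda$. The new degrees $|a|-w(a)$ come from a line field $\eta_w$, and every line field is obtained in this way up to homotopy. Let $\cD^w$ be the perfect derived category of weight-graded dg $\Lambda$-modules. There are two functors
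\[
F\colon\cD^w\to\cD(\surf,\eta),\qquad F'\colon\cD^w\to\cD(\surf,\eta_w).
\]
The first forgets the weights. The second places bidegree $(i,j)$ in degree $i-j$, and multiplies the action of an arrow $a$ on elements of weight $j$ by $(-1)^{j|a|}$. Both are covering functors:
\begin{equation}\label{eq:cover}
\begin{aligned}
\Hom^k(FX,FY)&=\textstyle\bigoplus_j\Hom^{k,j}(X,Y),\\
\Hom^k(F'X,F'Y)&=\textstyle\bigoplus_j\Hom^{k+j,j}(X,Y).
\end{aligned}
\end{equation}
As in \cite{GG}, it follows that they preserve indecomposability, and that indecomposables with isomorphic images differ by a shift of bidegree.

Every tagged arc lifts to $\cD^w$, because $x/\Gamma_x$ is an interval. Both functors send the lift to that same tagged arc.

\subsection{Transfer of weights}

\begin{proposition}\label{prop:transfer}
Suppose that $\surf$ is not exceptional. Let $B$ be a finite-dimensional graded algebra which is derived equivalent to $\Lambda$ and carries a weight grading. For a suitable reference dissection, there are weights $w$ and an object $\tilde T$ of $\cD^w$ such that the weight shifts of $\tilde T$ generate $\cD^w$ and $\End^{*,*}(\tilde T)\cong B$ as bigraded algebras.
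\end{proposition}

We choose the reference dissection in normal form. At one marked point $m$, attach the following blocks one after another:
\begin{itemize}
\item two interlaced loops for each handle;
\item a loop around each unmarked boundary component;
\item an arc to each orbifold point;
\item a fan of $k+1$ arcs to each other boundary component with $k\geq1$ marked points;
\item an arc to each other marked point on the boundary component of $m$.
\end{itemize}
Counting half-edges at $m$ gives the following property. For each loop $e$ which is not the only arc, there is an arc $e'$ with
\begin{equation}\label{eq:asym}
\dim\Hom^*(e,e')\ne\dim\Hom^*(e',e).
\end{equation}

Identify $\per B$ with $\cD$. For $t\in K^*$, let $\Phi_t$ be the twist by the automorphism of $B$ that acts by $t^j$ in weight $j$. We prove the proposition through four lemmas.

\begin{lemma}\label{lem:invariant}
Each indecomposable summand $X$ of $\Lambda$ satisfies $\Phi_tX\cong X$ for all $t$.
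\end{lemma}

\begin{proof}
Suppose not. The group $K^*$ is divisible, so the orbit of $X$ is infinite. The $\Phi_t$ fix the generator $B$, so all the $\Phi_tX$ are built from the same finite list of shifts of $B$. Their minimal models over $\Lambda$ therefore have a bounded number of terms, in bounded degrees.

By Proposition~\ref{prop:indec}, some $Y=\Phi_tX$ is then of the form $X(x,V)$, with $x$ infinite and $V$ in a homogeneous tube. Such a $V$ is free over each subgroup of order two of $\Gamma_x$, and $x$ has no marked endpoints. So \eqref{eq:hom} gives
\[
\dim\End^*(Y)\ge2\qquad\text{and}\qquad \dim\Hom^*(Y,Z)=\dim\Hom^*(Z,Y)\ \text{ for all }Z.
\]
The same holds for $X$. The first property forces $X$ to be a loop. By \eqref{eq:asym}, the second forces it to be the only arc. Then $\Lambda=K[a]/(a^2)$. In this case the complexes on the only infinite geodesic are acyclic, so $Y$ cannot exist.
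\end{proof}

\begin{lemma}\label{lem:gradable}
Let $X\in\per B$ be indecomposable, with $\Phi_tX\cong X$ for all $t$. Then $X$ is represented by a weight-graded dg module which is a summand of a finite semi-free module when the weights are forgotten.
\end{lemma}

\begin{proof}
By the Krull--Schmidt theorem for finite-dimensional dg modules, $X$ is represented by an indecomposable summand $L$ of a finite semi-free module. Homotopy equivalences between such non-contractible modules are isomorphisms.

The pairs $(t,\phi)$, where $\phi\colon L\to\Phi_tL$ is an isomorphism of dg modules, form a linear algebraic group which maps onto $K^*$. A maximal torus of it also maps onto $K^*$. So it has a cocharacter $s\mapsto(s^k,\phi_s)$ with $k\ne0$. This cocharacter grades $L$ in such a way that the differential has weight $0$ and elements of $B$ of weight $j$ act with weight $kj$. Since $L$ is indecomposable, its weights lie in one residue class modulo $k$. Translating them and dividing by $k$ gives the required grading.
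\end{proof}

\begin{lemma}\label{lem:formal}
A finite-dimensional weight-graded dg algebra that is formal as a dg algebra is formal as a weight-graded dg algebra.
\end{lemma}

\begin{proof}
Let $(H,\mu)$ be a minimal $A_\infty$-model whose operations preserve weights. By assumption there is an $A_\infty$-isomorphism $f\colon(H,\mu)\to(H,\mu_2)$ with $f_1=1$.

For $k\geq2$, let $\mathcal U_k$ be the group of $A_\infty$-automorphisms $u$ of $(H,\mu_2)$ with $u_1=1$ and $u_2=\dots=u_{k-1}=0$. Their components $u_k$ form an additive subgroup $W_k$ of $\Hom(H^{\otimes k},H)$. Conjugation by the strict automorphism acting by $t^i$ in degree $i$ multiplies $u_k$ by $t^{1-k}$. So $W_k$ is a linear subspace.

Let $\rho_t$ act by $t^j$ in weight $j$, and suppose that $f_2,\dots,f_{k-1}$ preserve weights. Then $\rho_tf\rho_t^{-1}f^{-1}$ lies in $\mathcal U_k$, and its $k$-th component is $t\cdot f_k-f_k$. Letting $t$ vary, we see that the components of $f_k$ of non-zero weight lie in $W_k$. Composing $f$ with a suitable element of $\mathcal U_k$ removes them and leaves the lower components unchanged. By induction on $k$ we obtain an isomorphism that preserves weights.
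\end{proof}

\begin{lemma}\label{lem:arrows}
Suppose that $\surf$ is not exceptional, and give $\Lambda$ a weight grading in which its standard primitive idempotents $e_i$ have weight zero. After applying an automorphism and shifting the weights of the modules $e_i\Lambda$, the ordinary arrows are homogeneous and the loops $\varepsilon$ have weight zero.
\end{lemma}

\begin{proof}
The weight grading is a cocharacter of the group of graded automorphisms fixing the $e_i$. This group contains the torus that rescales the ordinary arrows. By the conjugacy of maximal tori, we may assume that the cocharacter commutes with this torus. Then $e_jae_i$ is homogeneous for each ordinary arrow $a$, since it spans a weight space of the torus in $e_j\Lambda e_i$.

Let $e_+$ and $e_-$ be the idempotents of a special vertex. Suppose that an ordinary arrow $a$ ends there and an ordinary arrow $b$ starts there. We have $e_kbe_+ae_i=-e_kbe_-ae_i\neq0$, so
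\[
w(e_+ae_i)-w(e_-ae_i)=w(e_kbe_-)-w(e_kbe_+)
\]
for all $i$ at the source of $a$ and all $k$ at the target of $b$. In particular, the left-hand side does not depend on $i$, and the right-hand side does not depend on $k$.

For an arrow between two special vertices, this independence at one end is equivalent to the independence at the other end. It therefore holds for every ordinary arrow, unless the arrow joins two special vertices and is the only one. That is the exceptional case. One shift of $e_+\Lambda$ at each special vertex now makes all these differences vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
By Lemmas~\ref{lem:invariant} and~\ref{lem:gradable}, the object of $\per B$ corresponding to $\Lambda$ lifts, summand by summand, to a weight-graded dg module $L$. Forgetting weights is a covering functor and detects acyclicity. So $L$ is compact, and its weight shifts generate the weight-graded derived category of $B$.

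Without its weights, the dg endomorphism algebra of $L$ is quasi-isomorphic to $\Lambda$. By Lemma~\ref{lem:formal}, it is quasi-isomorphic as a weight-graded dg algebra to $\Lambda$ with some weight grading. By Lemma~\ref{lem:arrows}, we may assume that this grading is given by weights $w$ on the ordinary arrows. We obtain an equivalence between the weight-graded perfect derived category of $B$ and $\cD^w$, commuting with weight shifts. Let $\tilde T$ be the image of $B$.
\end{proof}

\subsection{Classification of graded algebras}

\begin{theorem}\label{thm:formal}
Let $(\surf,\eta)$ be a graded orbifold surface as in Section~\ref{sec:cover}.
\begin{enumerate}
\item For every dissection $\Delta$ and every choice of gradings, $X_\Delta$ is a formal generator of $\cD(\surf,\eta)$. The algebra underlying $\End^*(X_\Delta)$ is $B(\Delta)$.
\item Suppose that $\surf$ is not exceptional. Every finite-dimensional graded algebra derived equivalent to $\Lambda$ is graded Morita equivalent to $\End^*(X_\Delta)$, for some dissection $\Delta$ of $\surf$ and some gradings.
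\end{enumerate}
\end{theorem}

\begin{proof}
(1) The object $X_\Delta$ generates by Proposition~\ref{prop:generation}. By Lemma~\ref{lem:linefield}, we can choose $w$ so that $\eta_w$ is compatible with $\Delta$. Lift the summands to $\cD^w$, choosing the bidegrees so that their sum $\tilde X$ has $F\tilde X=X_\Delta$ and $F'\tilde X$ tilting. By \eqref{eq:cover}, $\End^{*,*}(\tilde X)$ lies in the bidegrees $(j,j)$. So $X_\Delta$ is formal. Both $\End^*(F\tilde X)$ and $\End(F'\tilde X)$ are the algebra $\bigoplus_j\Hom^{j,j}(\tilde X,\tilde X)$, and the second is $B(\Delta)$ by Theorem~\ref{thm:algebra}.

(2) Let $B$ be such an algebra. We may assume that its indecomposable graded projective summands are pairwise non-isomorphic up to shift. Take the weight grading of $B$ equal to its degree, and let $w$ and $\tilde T$ be given by Proposition~\ref{prop:transfer}. By \eqref{eq:cover}, $F'\tilde T$ is a basic tilting object of $\cD(\surf,\eta_w)$. By Theorem~\ref{thm:tilting} it is of the form $X_\Delta$.

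The summands of $\tilde T$ are therefore lifts of the tagged arcs of $\Delta$. Hence $F\tilde T$ is $X_\Delta$ with some gradings for $\eta$, and $B\cong\End^*(F\tilde T)$.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $B$ be a connected finite-dimensional graded algebra.
\begin{enumerate}
\item $B$ is derived equivalent to a finite-dimensional graded skew-gentle algebra if and only if its underlying ungraded algebra is Morita equivalent to $B(\Delta)$ for a dissection $\Delta$ of some orbifold surface.
\item If $B$ is derived equivalent to a finite-dimensional graded gentle algebra, then it is graded Morita equivalent to one.
\end{enumerate}
\end{corollary}

\begin{proof}
Throughout, we replace the exceptional disc by the annulus whenever it occurs. The ``only if'' part of (1) follows from Theorem~\ref{thm:formal}. So does (2): when $\bO=\emptyset$, a dissection has no closed faces, so it is a reference dissection and its graded algebra is gentle.

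Conversely, suppose that the underlying algebra of $B$ is Morita equivalent to $B(\Delta)$. By Lemma~\ref{lem:linefield} and Theorems~\ref{thm:tilting} and~\ref{thm:algebra}, it is derived equivalent to some $\Lambda$. Apply Proposition~\ref{prop:transfer} to this ungraded algebra, taking as weights the negatives of the degrees of $B$.

Then $F'\tilde T$ generates $\cD(\surf,\eta_w)$. It is formal, because the degree of each of its endomorphisms is minus the weight. Its graded endomorphism algebra is $B$, up to a twist of the product by signs depending only on the weights. This twist is a coboundary, since $H^2(\bZ,K^*)=0$.
\end{proof}

\section{The $\mathbf D_n$-case and other examples}\label{sec:examples}

We illustrate the configurations that go beyond the tagged dissections of \cite[Definition~5.12]{AP}. In each example the underlying surface is a disc. There is then only one line field up to homotopy, and it is compatible with every dissection.

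\begin{example}
Take $n-1\geq2$ marked points and one orbifold point $P$, so that $\cD$ is the derived category of type $\mathbf D_n$. Join $P$ to every marked point and declare it split. Then $B(\Delta)$ is given by the quiver
\[
a_P\longrightarrow c_1\longrightarrow\cdots\longrightarrow c_{n-2}\longrightarrow b_P,
\]
with the single relation that the longest path vanishes. This algebra is well known to be piecewise hereditary of type $\mathbf D_n$; compare \cite{Ke}.

The summands $a_P$ and $b_P$ lie on the same arc, and their gradings differ by one. Such a pair can therefore be completed to a tilting object, contrary to \cite[Remark~5.11]{AP}. For $n=5$, this algebra has to be added to the list in \cite[Example~6.3]{AP}. By Theorem~\ref{thm:tilting}, the classification in \cite[Section~6]{AP} becomes complete once split points are allowed.
\end{example}

\begin{example}
Take $k\geq2$ marked points and two orbifold points $P$ and $Q$. Join $P$ to every marked point, and join it twice to one of them, $m$, by two arcs enclosing $Q$. Add a special edge from $m$ to $Q$. The point $P$ is plain, and there is one closed face, of type (A), whose middle side is special. In terms of the primitive idempotents at the special edge, relation (3) reads
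\[
\beta e_+\alpha+\beta e_-\alpha=q_P,
\]
where $q_P$ has length $k$. So $B(\Delta)$ is the canonical algebra of type $(2,2,k)$.
\end{example}

\begin{example}
Take one marked point $m$ and two orbifold points $P$ and $Q$. Join $m$ to $P$ by two arcs $c,c'$ enclosing $Q$. Add a split edge from the split point $P$ to the plain point $Q$. The closed face has type (B), and the quiver is
\[
a_P\xrightarrow{\ \alpha\ }c\ \overset{\beta}{\underset{r}{\rightrightarrows}}\ c'\xrightarrow{\ \gamma\ }b_P,
\]
with relations $(\beta-r)\alpha=0$ and $\gamma(\beta+r)=0$. This algebra is gentle, as it must be by Corollary~\ref{cor:closure}(2), since the disc is exceptional.
\end{example}

\end{document}
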